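\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\TT{\mathbb T}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\be{\beta}\def\om{\omega}\def\de{\delta}\def\eps{\varepsilon}
\def\La{\Lambda}\def\one{\mathbf 1}\def\D{\mathrm d}

\begin{document}
\title{Directed Polymers in Spatially Correlated Environment: Necessary and Sufficient Conditions for Convergence to Stochastic Heat Equations, for Every Hurst Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $1+1$ dimensional directed polymer whose environment is independent in time and is a moving average of i.i.d.\ variables in space, with any Hurst parameter $H\in(0,1)$. Among all centered laws of finite variance, we determine exactly those for which the rescaled partition function converges to the solution of a stochastic heat equation. There are two different criteria, one for finite dimensional distributions and one for locally uniform convergence. The limiting noise is fractional if $H>1/4$. If $H\le1/4$ it is a white noise, created by the terms of second order in the environment.

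\noindent{\bf Key words}: directed polymer, stochastic heat equation, fractional noise, heavy tails, variance blowup

\noindent{\bf MR Subject Classification}: 60F17, 60H15, 60K37.
\end{abstract}

\section{Introduction}

Let $S$ be the simple random walk on $\ZZ$ started at $0$, with law $\PP$. Under $\QQ$, let $\xi_{i,y}$, $i\ge1$, $y\in\ZZ$, be independent copies of a variable $\xi$ with mean $0$ and variance $1$. The environment and the point-to-point partition function are
\[
\om(i,x)=\sum_{y\in\ZZ}\psi_{y-x}\xi_{i,y},\qquad
Z(m,x;\be)=\EE_\PP\Big[e^{\be\sum_{i=1}^m\om(i,S_i)};\,S_m=x\Big].
\]
We ask for which laws of $\xi$ the field $Z$ converges, at high temperature, to the solution of
\begin{equation}\label{SHE}
\partial_tu=\tfrac12\Delta u+u\dot W,\quad u(0,\cdot)=\de_0,\qquad
\EE[\dot W(t,x)\dot W(s,y)]=\de(t-s)\int_\RR e^{\imath v(x-y)}\mu(\D v).
\end{equation}

For i.i.d.\ environments with exponential moments, convergence is due to Alberts, Khanin and Quastel \cite{AKQ}. Dey and Zygouras \cite{DZ} treated regularly varying tails and confirmed the conjectured threshold $6$. Rang \cite{R} considered $\psi_j\sim\de|j|^{H-3/2}$ with $1/2<H<1$, and obtained convergence at the level of processes under exponential moments. Chen and Gao \cite{CG} extended this to long-range walks. The work closest to ours is that of Cao and Rang \cite{CR}. For $1/2<H<1$ and positive $\psi$, they prove convergence of the point-to-line free energy when the right tail of $\xi$ dominates the left tail and is regularly varying with exponent strictly larger than $3/H$.

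We give conditions that are necessary and sufficient, with no regularity assumption on the tails, for all $0<H<1$. At each time the walk sees only one parity class. The relevant spectral density is therefore
\[
f(\theta)=\frac{|\hat\psi(\theta)|^2+|\hat\psi(\theta+\pi)|^2}{2\pi},\qquad \hat\psi(\theta)=\sum_j\psi_je^{\imath j\theta}.
\]
Indeed $\gamma(k):=\sum_j\psi_j\psi_{j+k}=\int_{-\pi/2}^{\pi/2}e^{\imath k\theta}f(\theta)\D\theta$ for even $k$. Throughout we assume the following.

\medskip\noindent{\bf (A)} For some $H\in(0,1)$ and $c_0>0$, we have $|\psi_j|\le C(1+|j|)^{H-3/2}$, and $\int_0^\theta f\sim c_0\theta^{2-2H}/(2-2H)$ as $\theta\downarrow0$. If $H\le1/2$, then moreover $\psi\in\ell^1$ and $f(\theta)\sim c_0\theta^{1-2H}$.

\medskip
The kernels of \cite{R,CR} satisfy (A), by \cite[Proposition 1]{DM} applied to the covariances $\gamma(2k)\sim\lambda|2k|^{2H-2}$. The coefficients of $(1-z^2)^{1/2-H}$ give an example for each $H$. For $H=1/2$ this example is the i.i.d.\ environment.

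Fix $\be>0$ and define the inverse temperature and the spectral measure of the noise by
\[
\begin{array}{lll}
H>1/4:&\be_n=\be n^{-H/2},&\mu(\D v)=\be^2c_0|v|^{1-2H}\D v,\\[2pt]
H=1/4:&\be_n=\be n^{-1/8}(\log n)^{-1/4},&\mu(\D v)=\be^4c_0^2\,\D v,\\[2pt]
H<1/4:&\be_n=\be n^{-1/8},&\mu(\D v)=\be^4(c_1+c_2)\,\D v,
\end{array}
\]
where
\[
c_1=\frac1{4\pi}\sum_{k\in2\ZZ}{\rm Cov}\big(\om(1,0)^2,\om(1,k)^2\big),\qquad
c_2=\int_{-\pi/2}^{\pi/2}f(\theta)^2\cot^2\theta\,\D\theta .
\]
(If $H<1/4$ and $\EE\xi^4=\infty$, give $c_1$ any nonnegative value. Convergence then fails for every choice.) Let $[x]_m$ be the largest integer not exceeding $x$ that has the parity of $m$. Given real numbers $\La_n$, put
\[
z_n(t,x)=\frac{\sqrt n}2e^{-m\La_n}Z\big(m,[\sqrt nx]_m;\be_n\big),\qquad m=\lfloor nt\rfloor,\quad (t,x)\in(0,1]\times\RR .
\]
We say that $z_n\to u$ \emph{locally uniformly in law} if the finite dimensional distributions converge and, for every compact $K\subset(0,1]\times\RR$ and every $\kappa>0$,
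\begin{equation}\label{equi}
\lim_{\de\to0}\limsup_{n\to\infty}\QQ\Big(\sup_{w,w'\in K,\,|w-w'|\le\de}|z_n(w)-z_n(w')|>\kappa\Big)=0 .
\end{equation}
This amounts to weak convergence of the linear interpolations in $C((0,1]\times\RR)$. Finally, let $X=\sup_j\psi_j\xi\ge0$. This is the largest energy that a path can gain from one innovation.

\begin{thm}\label{main}
Assume {\rm(A)}, and let $u$ be the It\^o solution of \eqref{SHE}.

{\rm(a)} There are constants $\La_n$ such that $z_n\to u$ in finite dimensional distributions if and only if
\begin{equation}\tag{T1}
n^{3/2}\sqrt{\log n}\;\QQ(\be_nX>\log n)\to0 .
\end{equation}

{\rm(b)} There are constants $\La_n$ such that $z_n\to u$ locally uniformly in law if and only if
\begin{equation}\tag{T2}
n^{3/2}\,\QQ(\be_n|\xi|>1)\to0 .
\end{equation}
In both cases one can take $\La_n=\La_n^*$, defined in \eqref{eta}. Under {\rm(T1)} we also have $e^{-n\La_n^*}\sum_xZ(n,x;\be_n)\to\int u(1,x)\D x$ in law.
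\end{thm}

Put $\nu=3/\max(H,1/4)\in(3,12]$. For $H\ne1/4$ the two conditions read, respectively,
\begin{equation}\label{explicit}
\QQ(X>t)=o\big(t^{-\nu}(\log t)^{\nu-1/2}\big),\qquad \QQ(|\xi|>t)=o(t^{-\nu}).
\end{equation}
For $H=1/4$ both right sides gain a factor $(\log t)^3$. Thus a Pareto tail of index exactly $3/H$, with $H>1/4$, gives convergence in sense (a) but not in sense (b). If $\psi\ge0$, part (a) asks nothing of the left tail beyond finite variance. In the i.i.d.\ model the criterion in (a) is $\QQ(\xi>t)=o(t^{-6}(\log t)^{11/2})$, which appears to be new as well.

The value $H=1/4$ is the known barrier for \eqref{SHE} with fractional noise; see \cite{HHLNT}. Hairer \cite{H} and Gerencs\'er and Toninelli \cite{GT} found that a new white noise emerges beyond this barrier in the KPZ equation. For It\^o equations see Dareiotis and Gerencs\'er \cite{DG}. Our case $H\le1/4$ is a lattice, non-Gaussian instance of their phenomenon.

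The proof starts by truncating $\xi$. One operator estimate then bounds the whole chaos expansion, for every $H$. It reduces convergence to a central limit theorem for the first two terms on a short time block. Its use of a Laplace transform in time has a precedent in \cite{XC}. To remove the truncation we adapt the multiscale decomposition of \cite{DZ} and the near--far splitting and tilting of \cite{CR}. Tightness is derived from one-point moments alone, which we bound by the replacement method of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. For necessity we plant one large innovation at a random site.

Section 2 introduces the truncation, and Section 3 contains the chaos estimates. Sufficiency is proved in Section 4 for (a) and in Section 5 for (b). Section 6 proves necessity.

\section{Some notations and a truncation}

The symbols $\EE$ and $\|\cdot\|_q$ refer to $\QQ$, enlarged by auxiliary randomness when needed. Constants $C,c>0$ do not depend on $n$, which is always large. We abbreviate $Z(m,x)=Z(m,x;\be_n)$. A \emph{site} is a pair $(m,x)$ of integers of equal parity. Let $\Pi$ be the transition operator of $S$, let $p(m,x)=\PP(S_m=x)$, and let $P(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We use the local limit theorem, and the standard bounds
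\begin{equation}\label{gauss}
p(m,x)\le CP(m,x),\qquad \sum_{y\in\ZZ}P(s,y)P(t,x-y)\le CP(s+t,x)\qquad(m,s,t\ge1).
\end{equation}
Also $p(m,x)\ge cP(m,x)$ at sites with $|x|\le m^{2/3}$.

We need a third, weaker tail condition:
\begin{equation}\tag{T0}
n^{3/2}\,\QQ(\be_nX>\log n)\to0 .
\end{equation}
Each of the three conditions says that a tail is $o(t^{-\nu}(\log t)^b)$ for some $b$. Hence none is changed when its threshold is multiplied by a constant, and (T2)$\Rightarrow$(T1)$\Rightarrow$(T0). Condition (T0) gives $\EE X^r<\infty$ for $r<\nu$. Note also that $|\xi|\le CX$ on $\{X>0\}$.

Fix $\eps=10^{-6}$ and set
\[
B=\{\be_nX>\eps\log n\},\qquad b_n=\EE[\xi;B],\qquad \tilde\xi=\xi\one_{B^c}+b_n .
\]
Then $\EE\tilde\xi=0$, $|\tilde\xi|\le|\xi|+1$ and $\tilde\xi\to\xi$. Let $\tilde\om$ be the environment built from the $\tilde\xi_{i,y}$. Take $R=\sqrt n$ when working under (T0), and $R=\sqrt{n\log n}$ when working under (T1). Since $\nu>3$, there is a sequence $\de_n\to0$ such that
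\begin{equation}\label{tail}
\EE\big[|\be_n\xi|^k;\ \be_nX>s\eps\log n\big]\le\de_n\,s^{k-3}\,\frac{(\log n)^k}{nR},\qquad s\ge1,\ k=0,1,2 .
\end{equation}

\begin{lemma}\label{site}
Assume {\rm(T0)}. Write $a=\be_n\psi_j$ and $\varphi_j(\xi)=e^{a\tilde\xi}/\EE e^{a\tilde\xi}-1$. Uniformly in $j$,
\[
\EE e^{sa\tilde\xi}=1+O(a^2)\quad(0\le s\le4800),\qquad \|\varphi_j-a\tilde\xi\|_2=o(|a|).
\]
If $H<1/2$, then $\EE|\xi|^r<\infty$ for $r<\nu$, and $\|\varphi_j-a\tilde\xi-\frac12a^2(\xi^2-1)\|_2=o(a^2)$.
\end{lemma}

\begin{proof}
The variable $y=a\tilde\xi$ satisfies $y\le\eps\log n+1$ and $y\le C|a|(1+X)$. In particular $\QQ(sy>1)\le C|a|^3$. We use
\[
0\le e^y-1-y\le\min(|y|,y^2)+e^y\one_{\{y>1\}}.
\]
It gives $0\le\EE e^{sy}-1\le Ca^2+Cn^{s\eps}|a|^3$. With dominated convergence it also gives $\|e^y-1-y\|_2\le o(|a|)+Cn^\eps|a|^{3/2}$. As $|a|\le Cn^{-1/8}$, the first two claims follow.

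If $H<1/2$, then $\hat\psi(0)=0$. So $\psi$ takes both signs and $|\xi|\le CX$. Since $\nu>6$, we get $\|e^y-1-y-y^2/2\|_2\le Cn^\eps|a|^3$. Finally $\tilde\xi^2\to\xi^2$ in $L^2$.
\end{proof}

By the lemma, $\prod_y(1+\varphi_{y-x}(\xi_{i,y}))$ converges in $L^2$. It equals $1+\eta_n(i,x)$, where
\begin{equation}\label{eta}
\La_n^*=\log\EE e^{\be_n\tilde\om(1,0)}=O(\be_n^2),\qquad \eta_n=e^{\be_n\tilde\om-\La_n^*}-1 .
\end{equation}
For a field $\eta$, the \emph{modified partition function} is
\[
\mathfrak Z^\eta(m,x)=\EE_\PP\Big[\prod_{i=1}^m(1+\eta(i,S_i));\,S_m=x\Big].
\]
Put $\tilde Z=\mathfrak Z^{\eta_n}$ and $\tilde z_n(t,x)=\frac{\sqrt n}2\tilde Z(m,[\sqrt nx]_m)$, where $m=\lfloor nt\rfloor$.

\begin{remark}
If $\xi$ has exponential moments, then $|\EE e^{a\xi}-\EE e^{a\tilde\xi}|\le Ca^2\|\xi-\tilde\xi\|_2$, and the last norm decays faster than any power of $n$. So $\La_n^*$ differs from the normalization of \cite{R} by $o(1/n)$.

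When $\gamma(k)\sim\lambda|k|^{2H-2}$ with $H>1/2$, our noise has spatial covariance $\be^2\lambda|x|^{2H-2}$, whereas \cite{R,CR} state twice this. The parity factor $2$ of the i.i.d.\ model is absent here. This can be seen from the first term of the point-to-line expansion, whose variance is $\be_n^2\sum_{i\le n}\EE_\PP\gamma(S_{2i})\to\be^2\lambda\int_0^1\!\int P(2t,x)|x|^{2H-2}\D x\D t$.
\end{remark}

\section{Chaos estimates and stochastic heat equations}

\subsection{Discrete chaos}

An \emph{array} is a centered square integrable field $\eta(i,x)$ whose rows $\eta(i,\cdot)$ are i.i.d.\ and stationary. Arrays that appear together have these properties jointly. Let $\TT=\RR/\pi\ZZ$, and let $|\theta|$ denote distance to $0$ in $\TT$. The spectral measure $G$ of $\eta$ on $\TT$ is defined by $\EE[\eta(1,0)\eta(1,k)]=\int e^{\imath k\theta}G(\D\theta)$ for even $k$. Identifying $\TT$ with $[-\pi/2,\pi/2)$, we call $nG(\cdot/\sqrt n)$ the \emph{rescaled} spectral measure.

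Let $\rho_a(\theta)=(a^{-1}+|\theta|^2)^{-1/2}$, so that $\int_\TT\rho_a^2\le\pi\sqrt a$. Let $N(\eta;a,b)$ be the norm of the operator $h\mapsto\rho_a\cdot G*(\rho_bh)$ on $L^2(\TT)$. It is symmetric and increasing in $a,b$, and increasing and subadditive in $G$. Set
\[
\|\eta\|_*^2=\sup_{1/2\le a\le n}(n/a)^{1/4}N(\eta;a,a).
\]
Then $\|\eta+\eta'\|_*^2\le2\|\eta\|_*^2+2\|\eta'\|_*^2$.

Let $I$ be a set of tuples $\mathbf i=(i_1<\dots<i_k)$ in $\{1,\dots,m\}$. Put $i_0=0$, $i_{k+1}=m$ and $d_j=i_{j+1}-i_j$. For arrays $\eta^1,\dots,\eta^k$ let
\[
T=\sum_{\mathbf i\in I}\EE_\PP\Big[\prod_{j=1}^k\eta^j(i_j,S_{i_j});\,S_m=x\Big].
\]

\begin{lemma}\label{chaos}
Let $1\le k\le m\le n$, and suppose $d_j\le\ell_j$ on $I$, where $\ell_0,\dots,\ell_k\ge1$. Put $a=m/(k+1)$ and $a_j=\min(a,\ell_j)$. Then
\begin{equation}\label{fine}
\EE T^2\le C^kP(m,x)^2\Big(\frac{a_0a_k}{a^2}\Big)^{1/4}\prod_{j=1}^kN(\eta^j;a_{j-1},a_j).
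\end{equation}
In particular, for every $I$,
\begin{equation}\label{coarse}
\|T\|_2\le C^kP(m,x)\Big(\frac m{kn}\Big)^{k/8}\prod_{j=1}^k\|\eta^j\|_* .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|x|\le m$. Distinct tuples give orthogonal terms, so
\begin{equation}\label{iso}
\EE T^2=\sum_{\mathbf i\in I}\int|F_{\mathbf i}|^2\prod_jG_j(\D\theta_j),\qquad
F_{\mathbf i}=\EE_\PP\big[e^{\imath\sum_j\theta_jS_{i_j}};S_m=x\big].
\end{equation}
Write $\phi_j=\phi+\theta_{j+1}+\dots+\theta_k$. For real $\lambda$, Fourier inversion gives
\[
F_{\mathbf i}=\frac{e^{-\lambda x}}{2\pi}\int_{-\pi}^\pi e^{-\imath\phi x}\prod_{j=0}^k\cosh^{d_j}(\lambda+\imath\phi_j)\,\D\phi .
\]
For $|\lambda|\le1$ we have $|\cosh(\lambda+\imath\phi)|^2=\cosh^2\lambda-\sin^2\phi\le e^{\lambda^2-2c|\phi|^2}$. The choice $\lambda=x/m$ yields
\begin{equation}\label{Phi}
|F_{\mathbf i}|\le e^{-x^2/2m}\Phi_{\mathbf i},\qquad \Phi_{\mathbf i}=\int_\TT e^{-c\sum_jd_j|\phi_j|^2}\D\phi .
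\end{equation}
The largest gap is at least $a$, so $\Phi_{\mathbf i}^2\le Ca^{-1/2}\Phi_{\mathbf i}$.

Fix the index $l$ of a largest gap. Then $a_l=a$ and $e^{-cd_l|\phi_l|^2}\le Ca^{-1}\rho_a(\phi_l)^2$. The other gaps determine $\mathbf i$. Insert the bound $1\le e^{k+1}\prod_{j\ne l}e^{-d_j/a}$, and use $\sum_{0\le d\le\ell_j}e^{-d/a-cd|\phi|^2}\le C\rho_{a_j}(\phi)^2$. After summing over $l$,
\[
\EE T^2\le C^ke^{-x^2/m}a^{-3/2}\int\prod_{j=0}^k\rho_{a_j}(\phi_j)^2\,\D\phi\prod_jG_j(\D\theta_j).
\]
The integral equals $\langle\rho_{a_0},K_1\cdots K_k\rho_{a_k}\rangle$, where $K_jh=\rho_{a_{j-1}}\cdot G_j*(\rho_{a_j}h)$. Since $a^{-1}=(k+1)/m$, this proves \eqref{fine}. Taking all $\ell_j=m$ gives \eqref{coarse}.
\end{proof}

An $n$-dependent array $\eta$ is \emph{bounded} if $\limsup_n\|\eta\|_*<\infty$. It is \emph{regular} if in addition
\[
\lim_{\de\to0}\limsup_nN(\eta;n,\de n)=0.
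\]
Define
\[
\zeta_n=\tfrac12\be_n^2(\om^2-\gamma(0)),\qquad \eta_n^\circ=\be_n\om+\one_{\{H\le1/4\}}\zeta_n .
\]

\begin{lemma}\label{arrays}
The array $\be_n\om$ is bounded, and it is regular if $H>1/4$. Under {\rm(T0)}, $\zeta_n$ is regular if $H<1/2$, and $\|\eta_n-\eta_n^\circ\|_*\to0$ for every $H$. In particular $\eta_n$ is then bounded.
\end{lemma}

\begin{proof}
Let $\bar\gamma(k)=\sum_j|\psi_j\psi_{j+k}|$ and $\bar H=\max(H,1/2)$. We claim that an array whose covariance satisfies $|g|\le L\bar\gamma$ obeys
\begin{equation}\label{Nb}
N(\eta;a,b)\le CL(ab)^{\bar H/2}\quad(a,b\ge\tfrac12),\qquad\text{hence}\qquad\|\eta\|_*^2\le CLn^{\bar H}.
\end{equation}
If $H\le1/2$, then $\bar\gamma\in\ell^1$. So $G$ has a density bounded by $CL$, and the claim follows. If $H>1/2$, then $\bar\gamma(k)\le C(1+|k|)^{2H-2}$. From $\rho_a(\theta)^2\le\sum_{d\ge0}e^{-d/a}\cos^{2d}\theta$ we get
\[
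\|G*\rho_a^2\|_\infty\le\sum_de^{-d/a}\,\EE_\PP|g(S_{2d})|\le CLa^H .
\]
By Cauchy--Schwarz, $N(\eta;a,b)^2\le\|G*\rho_a^2\|_\infty\|G*\rho_b^2\|_\infty$. This proves \eqref{Nb}, and with it the assertions on $\be_n\om$ for $H\ge1/2$.

For $H<1/2$ we use the Hilbert--Schmidt norm. One of $|\phi|$ and $|\theta-\phi|$ is at least $|\theta|/2$, so $\rho_a^2*\rho_b^2\le C(\sqrt a\rho_b^2+\sqrt b\rho_a^2)$. As $f(\theta)\le C|\theta|^{1-2H}$,
\[
N(\be_n\om;a,b)^2\le C\be_n^4\big(\sqrt aJ(b)+\sqrt bJ(a)\big),\qquad J(a)=\int_\TT|\theta|^{2-4H}\rho_a(\theta)^2\D\theta .
\]
Here $J(a)$ is $O(a^{2H-1/2})$, $O(\log(2+a))$ or $O(1)$, according as $H>1/4$, $H=1/4$ or $H<1/4$. In each case $\be_n^4\sqrt nJ(n)\le C$, which gives boundedness. For $H>1/4$ we also get $N(\be_n\om;n,\de n)^2\le C\de^{2H-1/2}$.

Now assume (T0). The spectral measure of $\tilde\om-\om$ is that of $\om$ multiplied by $\|\tilde\xi-\xi\|_2^2$. Hence $\|\be_n(\tilde\om-\om)\|_*\to0$. Consider the orthogonal expansion over finite sets $A\subset\ZZ$,
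\[
\eta_n(i,x)=\sum_{A\ne\emptyset}\prod_{y\in A}\varphi_{y-x}(\xi_{i,y}).
\]
The part with $|A|=d$ has covariance at most $(C\be_n^2\bar\gamma)^d/d!$ in modulus. By Lemma \ref{site}, the covariance of $\eta_n-\be_n\tilde\om$ is therefore $o(\be_n^2)\bar\gamma$. With \eqref{Nb} this settles $H\ge1/2$.

For $H<1/2$, put $a_y=\be_n\psi_{y-x}$ and write
\[
\zeta_n(i,x)=\tfrac12\sum_ya_y^2(\xi_{i,y}^2-1)+\sum_{y<y'}a_ya_{y'}\xi_{i,y}\xi_{i,y'} .
\]
Its covariance is $O(\be_n^4)\bar\gamma$. In $\eta_n-\be_n\tilde\om-\zeta_n$, the terms indexed by $\{y\}$ and $\{y,y'\}$ have norms $o(a_y^2)$ and $o(|a_ya_{y'}|)$, by Lemma \ref{site}. So this array has covariance $o(\be_n^4)\bar\gamma$. Apply \eqref{Nb}, noting that $\be_n^4\sqrt n$ is bounded, and tends to $0$ if $H>1/4$.
\end{proof}

\subsection{Heat equations with Gaussian potentials}

The It\^o solution of \eqref{SHE} is the chaos series $u=P+\sum_{k\ge1}u_k$, where
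\[
u_k(t,x)=\int_{0<t_1<\dots<t_k<t}\int_{\RR^k}\prod_{j=0}^kP(t_{j+1}-t_j,x_{j+1}-x_j)\prod_{j=1}^kW(\D t_j\D x_j),
\]
with $(t_0,x_0)=(0,0)$ and $(t_{k+1},x_{k+1})=(t,x)$.

\begin{prop}\label{limit}
The series converges in $L^2$. For $t\le1$ we have $\EE u=P$ and $\|u(t,x)-P(t,x)\|_2\le Ct^{1/8}P(t,x)$.
\end{prop}

\begin{proof}
Let $h=H$ if $H>1/4$, and $h=1/2$ otherwise. Let $b$ be a standard Brownian bridge. By the isometry and scaling, $\EE u_k(t,x)^2=P(t,x)^2t^{hk}e_k$, where
\[
e_k=\int_{0<t_1<\dots<t_k<1}\int\big|\EE e^{\imath\sum_jv_jb(t_j)}\big|^2\mu^{\otimes k}(\D\mathbf v)\,\D\mathbf t .
\]
There is a bounded array whose rescaled spectral measures converge vaguely to $\mu$. Take $\be_n\om$ if $H>1/4$, and otherwise an i.i.d.\ array whose variance is a suitable multiple of $n^{-1/2}$. Divide \eqref{iso} by $p(n,0)^2$, with $m=n$ even and $x=0$. The local limit theorem, Fatou's lemma and \eqref{coarse} give $e_k\le C^kk^{-k/4}$.
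\end{proof}

\section{The convergence of finite dimensional distributions}

\subsection{Modified partition function}

\begin{thm}\label{fdd}
Under {\rm(T0)}, $\tilde z_n\to u$ in finite dimensional distributions.
\end{thm}

We use two lemmas, which are proved in the next subsection. Let $m/n\to t\in(0,1]$. Consider random walk bridges between sites $(0,y_n)$ and $(m,x_n)$, where $y_n/\sqrt n\to y$ and $x_n/\sqrt n\to x$. With $\EE^{\rm br}$ the expectation for such a bridge, set
\[
Y_n=\EE^{\rm br}\Big[\sum_{i=1}^m\eta_n^\circ(i,S_i)+\one_{\{H\le1/4\}}\be_n^2\sum_{1\le i<j\le m}\om(i,S_i)\om(j,S_j)\Big].
\]

\begin{lemma}\label{clt}
Under {\rm(T0)}, jointly for finitely many such bridges, $Y_n$ converges in law to
\[
\int_0^t\!\int_\RR\frac{P(s,z-y)P(t-s,x-z)}{P(t,x-y)}\,W(\D s\D z).
\]
\end{lemma}

The second lemma is of a standard type; compare \cite{CK}.

\begin{lemma}\label{integral}
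Let $F_n,F$ be measurable $\RR^r$-valued processes on $\RR^d$, with $F_n\to F$ in finite dimensional distributions. If $\|F_n(\mathbf x)\|_2\le w(\mathbf x)$ for a positive integrable function $w$, then $\int F_n\to\int F$ in law.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fdd}]
Replace $\eta_n$ by $\eta_n^\circ$ one factor at a time in each chaos. By \eqref{coarse} and Lemma \ref{arrays}, $\|\tilde Z-\mathfrak Z^{\eta_n^\circ}\|_2=o(1)P$. So it suffices to treat $\mathfrak Z^{\eta_n^\circ}$.

Take a partition $0=s_0<\dots<s_M=1$ of mesh at most $\de$ that contains the finitely many times under consideration. Call the intervals $(\lfloor ns_{b-1}\rfloor,\lfloor ns_b\rfloor]$ blocks. A term in the expansion of $\mathfrak Z^{\eta_n^\circ}$ is specified by times $i_1<\dots<i_k$ and a label for each time. The label is $\be_n\om$ or, if $H\le1/4$, possibly $\zeta_n$. Keep the term if every block contains either at most one of its times or, when $H\le1/4$, exactly two, both labelled $\be_n\om$.

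A discarded term has a gap at most $2\de n$ next to a regular label, or it has two consecutive gaps at most $2\de n$. Fix $k$, the labels and the position of these gaps. In the first case \eqref{fine} contains a factor at most $N(\eta;n,2\de n)$ with $\eta$ regular. In the second case it contains a factor at most $C\de^{1/4}$. So for each $k$ the discarded part, divided by $P$, tends to $0$ in $L^2$ as $n\to\infty$ and then $\de\to0$. By \eqref{coarse} its norm is also at most $C^kk^{-k/8}$. The whole discarded part is therefore negligible.

By the Markov property, the kept terms add up to a convolution of independent kernels $p\cdot(1+Y_n)$, one for each block. Multiply by $\sqrt n/2$ and write the sums over intermediate sites as integrals. Each kernel becomes $\frac{\sqrt n}2p\cdot(1+Y_n)$. By \eqref{coarse}, its $L^2$ norm is at most $Ce^{-c(x-y)^2}$ in rescaled coordinates, with constants depending on the partition. By Lemma \ref{clt} its finite dimensional distributions converge to those of
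\[
P(s_b-s_{b-1},x-y)+\int_{s_{b-1}}^{s_b}\!\int_\RR P(s-s_{b-1},z-y)P(s_b-s,x-z)\,W(\D s\D z).
\]
Lemma \ref{integral} gives joint convergence of the convolutions. (Integrals over fewer variables are padded with a Gaussian density.) By the stochastic Fubini theorem, the limit is the series for $u$, restricted to tuples with at most one time in each $(s_{b-1},s_b]$. As $\de\to0$ it converges to $u$ in $L^2$, by dominated convergence.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{integral}]
Normalize so that $\int w=1$, and let $U_1,U_2,\dots$ be independent points with density $w$. The average $L^{-1}\sum_{l\le L}F_n(U_l)/w(U_l)$ is within $L^{-1/2}$ of $\int F_n$ in $L^2$. The same holds for $F$, since $\|F\|_2\le w$ by Fatou's lemma. For fixed $L$ the averages converge in law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clt}]
Primes refer to a second bridge. Let $\chi(s,\cdot)$ be the characteristic function of the limiting Brownian bridge at time $s$. For a measure $\mu'$ put
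\[
\Sigma(\mu')=\int_0^t\!\int\chi(s,v)\overline{\chi'(s,v)}\,\mu'(\D v)\D s.
\]
We must show that the limit is centered Gaussian with covariance $\Sigma(\mu)$.

\emph{Step 1: single sums.} Let $\chi_i(\theta)=\EE^{\rm br}e^{\imath\theta S_i}$. For an array $\eta$, the sums $\sum_i\EE^{\rm br}\eta(i,S_i)$ for the two bridges have covariance $\sum_i\int\chi_i\overline{\chi_i'}\,\D G$. We have $\chi_{\lfloor ns\rfloor}(v/\sqrt n)\to\chi(s,v)$ locally uniformly in $v$. By \eqref{Phi},
\[
|\chi_i(\theta)|\le Ce^{-cl|\theta|^2},\qquad l=1+\min(i,m-i).
\]
By (A), $\int_0^\theta f\le C\theta^{2-2H}$, so $\int e^{-cl|\theta|^2}f\le Cl^{H-1}$.

Let $H>1/4$. The rescaled spectral measures of $\be_n\om$ converge vaguely to $\mu$. The bounds above and dominated convergence give the limiting covariance $\Sigma(\mu)$. Moreover $Y_n$ is a linear form in the $\xi_{i,y}$ with coefficients $O(\be_n)$. Lindeberg's theorem completes the proof in this case.

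From now on $H\le1/4$. The single sum with $\be_n\om$ has variance $O(\be_n^2n^H)=o(1)$. The spectral density of $\zeta_n$ is $\be_n^4$ times a fixed continuous function whose value at $0$ is $c_1$. So the single sums with $\zeta_n$ have limiting covariance $\Sigma(\be^4c_1\D v)$ if $H<1/4$, and $0$ if $H=1/4$.

\emph{Step 2: double sums.} The variables $Y_{ij}=\be_n^2\EE^{\rm br}[\om(i,S_i)\om(j,S_j)]$, $i<j$, are orthogonal to each other and to the single sums. Fix $\de>0$. From the single and double sums discard all terms with a time outside $[\de n,m-\de n]$. By \eqref{fine} their total variance is $O(\de^{1/4})$. In the rest of the proof, constants may depend on $\de$.

Put $d=j-i$ and $\chi_{ij}=\EE^{\rm br}e^{\imath vS_i/\sqrt n+\imath\theta(S_j-S_i)}$. Then
\begin{equation}\label{cov}
\EE[Y_{ij}Y'_{ij}]=\frac{\be_n^4}{\sqrt n}\int_{|v|\le\pi\sqrt n/2}\int_{-\pi/2}^{\pi/2}\chi_{ij}\overline{\chi'_{ij}}\,f(\theta)f\Big(\frac v{\sqrt n}-\theta\Big)\D\theta\,\D v,
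\end{equation}
and
\[
\chi_{ij}=\frac{e^{\imath vy_n/\sqrt n}}{\pi p(m,x_n-y_n)}\int_{-\pi/2}^{\pi/2}e^{-\imath\phi(x_n-y_n)}\cos^i\Big(\phi+\frac v{\sqrt n}\Big)\cos^d(\phi+\theta)\cos^{m-j}\phi\,\D\phi .
\]
Since $i\ge\de n$ and $m-j\ge\de n$, this formula gives
\begin{equation}\label{chi}
|\chi_{ij}|\le Ce^{-c(v^2+d\theta^2)},\qquad |\chi_{ij}-\chi_i(v/\sqrt n)\cos^d\theta|\le C\sqrt{d/n}.
\end{equation}
For the second bound we used $|\cos^d(\phi+\theta)-\cos^d\theta\cos^d\phi|\le C\sqrt d\,|\phi|$.

By the first bound, the inner integral in \eqref{cov} is at most $Ce^{-cv^2}d^{2H-3/2}$ in modulus. Hence, with $w_d=\be_n^4\sqrt n\,d^{2H-3/2}$,
\begin{equation}\label{wd}
\EE Y_{ij}^2\le\frac{Cw_d}n,\qquad \sum_{d\le n}w_d\le C,\qquad \sum_{n/\log n<d\le n}w_d\to0 .
\end{equation}
So we may restrict to $d\le n/\log n$.

The function $f(\theta)/|\theta|^{1-2H}$ extends continuously to $\TT$. Thus for fixed $v$ and such $d$, uniformly in $\theta$ and $d$,
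\[
f(v/\sqrt n-\theta)=f(\theta)+o(1)(|\theta|+d^{-1/2})^{1-2H}.
\]
Together with \eqref{chi}, this shows that the inner integral in \eqref{cov} equals
\[
\chi_i(v/\sqrt n)\overline{\chi_i'(v/\sqrt n)}\int_\TT f(\theta)^2\cos^{2d}\theta\,\D\theta+o(d^{2H-3/2}),
\]
uniformly in $i$ and $d$. If $H<1/4$, then $\sum_{d\ge1}\int f^2\cos^{2d}=c_2$. If $H=1/4$, then $\int f^2\cos^{2d}\sim c_0^2/d$. By dominated convergence, as $n\to\infty$ and then $\de\to0$, the covariance of the double sums tends to $\Sigma(\be^4c_2\D v)$ and $\Sigma(\be^4c_0^2\D v)$ respectively. Adding Step 1 gives $\Sigma(\mu)$.

\emph{Step 3: normality.} Keep $\de$ fixed, and cut time into intervals of length $\lfloor n/\sqrt{\log n}\rfloor$. By \eqref{wd}, the remaining $Y_{ij}$ with $i$ and $j$ in different intervals have total variance $o(1)$. The other $Y_{ij}$, together with the terms $\EE^{\rm br}\zeta_n(i,S_i)$, form a sum of independent variables $Q_b$, one for each interval. By Step 1 and \eqref{wd}, $\max_b\EE Q_b^2\to0$ and $\sum_b\EE Q_b^2\le C$.

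Each $Q_b$ is the sum of a multilinear quadratic form in the $\xi_{i,y}$ and a linear form in the $\xi_{i,y}^2-1$. These two parts are orthogonal. A multilinear form of degree at most two in i.i.d.\ centered variables with finite fourth moment satisfies $\|\cdot\|_4\le C\|\cdot\|_2$; see \cite[Section 3]{MOO}. Since $\EE\xi^8<\infty$ by Lemma \ref{site}, we obtain $\sum_b\EE Q_b^4\to0$. The same holds for linear combinations over several bridges. Lyapunov's theorem applies, and we let $\de\to0$.
\end{proof}

\subsection{The original partition function}

Recall the two choices of $R$ in \eqref{tail}. For $r\ge R$ put
\[
B_y=\emptyset\quad(|y|\le2r),\qquad B_y=B\cap\{\be_nX\le\eps(|y|/R)^{1/2}\log n\}\quad(|y|>2r).
\]
Let $\om^r$ be the environment built from $\xi^r_{i,y}=\xi_{i,y}\one_{B^c\cup B_y}$, where the events are evaluated at $\xi_{i,y}$. By \eqref{tail} and Borel--Cantelli, only finitely many innovations in each row are changed. So $\om^r$ is well defined.

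Let $\mathcal G$ be the event that, for all $i\le n$, we have $\be_nX_{i,y}\le\eps\log n$ when $|y|\le8R$, and $\be_nX_{i,y}\le\eps(|y|/R)^{1/2}\log n$ when $|y|>8R$. By \eqref{tail},
\begin{equation}\label{good}
\QQ(\mathcal G^c)\le C\de_n,\qquad\text{and on $\mathcal G$ we have $\om=\om^{4R}$ in the first $n$ rows.}
\end{equation}

\begin{lemma}\label{row}
Assume {\rm(T0)} or {\rm(T1)}, with the corresponding $R$. For $r\ge R$, $|x|\le r$ and $|s|\le(\log n)^2$,
\[
\log\EE\exp\big\{\be_n\tilde\om(i,x)+s\be_n(\om^r-\tilde\om)(i,x)\big\}\le\La_n^*+C\frac{(\log n)^6\sqrt r}{nR}.
\]
\end{lemma}

\begin{proof}
Fix $y$ and put $a=\be_n\psi_{y-x}$. We have $\xi^r-\tilde\xi=\xi\one_{B_y}-b_n$, and $\tilde\xi=b_n$ on $B$. Therefore
\[
\frac{\EE e^{a\tilde\xi+sa(\xi^r-\tilde\xi)}}{\EE e^{a\tilde\xi}}=e^{-sab_n}\Big(1+(1+O(|a|))\,\EE[e^{sa\xi}-1;B_y]\Big).
\]
Since $|\psi_j|\le C(1+|j|)^{-1/2}$, on $B_y$ we have $|sa\xi|\le C(\log n)^3R^{-1/2}\le1$. The logarithm of the ratio is thus at most
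\[
|sa|\,\EE[|\xi|;B\setminus B_y]+C(1+s^2)a^2\,\EE[\xi^2;B].
\]
By \eqref{tail}, the sum over $y$ is at most
\[
\frac{C(\log n)^3}{nR}\Big(\sum_{|j|\le3r}|\psi_j|+R\sum_{|y|>2r}|y|^{-3/2}\Big)+\frac{C(\log n)^6}{nR}.
\]
The bracket is $O(\sqrt r)$. Fatou's lemma handles the infinite product.
\end{proof}

\begin{prop}\label{remove}
Under {\rm(T1)}, with probability tending to one, for all $m\le n$ and all $x$,
\[
|e^{-m\La_n^*}Z(m,x)-\tilde Z(m,x)|\le2(\log n)^{-1/2}\tilde Z(m,x)+n^{-2}.
\]
\end{prop}

\begin{proof}
Let $R=\sqrt{n\log n}$ and $r_l=2^{l+2}R$. Put
\[
U_l=\sum_{i\le n,\,|y|\le2r_l}\be_nX_{i,y}\one_{\{\be_nX_{i,y}>\eps\log n\}}.
\]
By \eqref{tail}, $\EE U_l\le C\de_n2^l\log n$. So the event $\mathcal G'=\mathcal G\cap\bigcap_{l\ge1}\{U_l\le\frac124^l\log n\}$ has probability at least $1-C\de_n$. We work on $\mathcal G'$, fix $m$, and sort paths by $\max_{i\le m}|S_i|$.

For $l\ge1$, the paths with maximum in $(r_{l-1},r_l]$ have probability at most $2e^{-r_{l-1}^2/2n}=2n^{-2\cdot4^l}$. Along them, $\be_n\sum_i\om(i,S_i)\le\be_n\sum_i\om^{r_l}(i,S_i)+U_l$. By Lemma \ref{row} with $s=1$, their contribution to $e^{-m\La_n^*}\sum_xZ(m,x)$ has expectation at most $2n^{-4^l}$ on $\mathcal G'$. Their contribution to $\sum_x\tilde Z(m,x)$ obeys the same bound.

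For a path with maximum at most $r_0$, put $D=\be_n\sum_{i\le m}(\om^{r_0}-\tilde\om)(i,S_i)$. By \eqref{good}, its two weights differ by the factor $e^D$. With $\kappa=(\log n)^{-1/2}$ and $s=(\log n)^2$,
\[
|e^D-1|\le2\kappa+e^{-(s-1)\kappa}(e^{sD}+e^{-sD}).
\]
The first term contributes at most $2\kappa\tilde Z(m,x)$. By Lemma \ref{row}, the contribution of the second, summed over $x$, has expectation at most $Ce^{-(s-1)\kappa}\le n^{-4}$.

Thus the errors other than $2\kappa\tilde Z$, summed over $m$ and $x$, have expectation $O(n^{-3})$ on $\mathcal G'$. Markov's inequality finishes the proof.
\end{proof}

Theorem \ref{fdd} and Proposition \ref{remove} prove sufficiency in Theorem \ref{main}(a). Since $\|\tilde z_n(1,x)\|_2\le Ce^{-cx^2}$, the point-to-line statement follows from them and Lemma \ref{integral}.

\section{Tightness}

In this section we assume (T2). Write $V=\be_n\tilde\om-\La_n^*$, so that $\eta_n=e^V-1$, and put $\epsilon_n=\EE\,\eta_n(1,0)^{16}$.

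\begin{lemma}\label{onepoint}
For every $\kappa>0$ we have $n^{3/2}\QQ(|V|>\kappa)\to0$. Moreover
\[
\EE(|V|\wedge1)^{12}\le n^{-3/2+o(1)},\qquad \epsilon_n\le n^{-3/2+1/200+o(1)}.
\]
\end{lemma}

\begin{proof}
For independent centered variables $Y_j$ of total variance $\sigma^2$, the Fuk--Nagaev inequality \cite[Chapter 2]{P} gives
\[
\QQ\Big(\Big|\sum_jY_j\Big|\ge t\Big)\le\sum_j\QQ(|Y_j|\ge t/7)+C(\sigma/t)^{14}.
\]
Take $Y_j=\be_n\psi_j\tilde\xi_{1,j}$ and $t=\kappa/2$. By (T2), the $j$th summand is $o(n^{-3/2})|\psi_j|^3$, uniformly in $j$. Also $\be_n^{14}=o(n^{-3/2})$. This proves the first claim.

Rosenthal's inequality gives $\EE|V|^r\le C_r\be_n^r$ for $2\le r<\nu$. As $\nu\le12$ and $\be_n^\nu=n^{-3/2+o(1)}$, the second claim follows.

Finally $|\eta_n|\le C(|V|\wedge1)(1+e^V)$, and $\EE e^{4800V}\le C$ by Lemma \ref{site}. Apply H\"older's inequality with exponents $300/299$ and $300$.
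\end{proof}

\begin{lemma}\label{moment}
For $1\le m\le n$,
\[
\EE\big(\tilde Z(m,x)-p(m,x)\big)^{16}\le C\big((m/n)^2+m\epsilon_n\big)P(m,x)^{16}.
\]
In particular $\|\tilde Z(m,x)\|_{16}\le CP(m,x)$.
\end{lemma}

\begin{proof}
We use the replacement method of \cite{KLLM}. Let $Y$ be centered, and let $Y'$ be centered Gaussian with the same variance. Since $(a+Y)^{16}\le a^{16}+16a^{15}Y+C(a^{14}Y^2+Y^{16})$, there is an absolute constant $K$ such that
\[
\EE(a+Y)^{16}\le\EE(a+KY')^{16}+\EE(KY)^{16}\qquad\text{for all }a\in\RR .
\]
Let $\eta'$ be an independent Gaussian array with the covariance of $\eta_n$. The variable $F=\tilde Z(m,x)-p(m,x)$ is affine in each row of $\eta_n$. Apply the inequality conditionally, one row after another. This gives
\[
\EE F^{16}\le\sum_{J\subset\{1,\dots,m\}}\EE F_J^{16},
\]
where $F_\emptyset=\mathfrak Z^{K\eta'}(m,x)-p(m,x)$ and, for $J\ne\emptyset$,
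\[
F_J=\EE_\PP\Big[\prod_{i\in J}K\eta_n(i,S_i)\prod_{i\notin J}(1+K\eta'(i,S_i));\,S_m=x\Big].
\]
On the $k$th Gaussian chaos, $\|\cdot\|_{16}\le15^{k/2}\|\cdot\|_2$. So \eqref{coarse} gives $\|F_\emptyset\|_{16}\le C(m/n)^{1/8}P(m,x)$. In the same way $\|\mathfrak Z^{K\eta'}\|_{16}\le CP$, also when the last row is omitted.

Now split the path at the times in $J$. Independence of the rows, Minkowski's inequality and \eqref{gauss} give $\EE F_J^{16}\le(C\epsilon_n)^{|J|}P(m,x)^{16}$. Since $n\epsilon_n\to0$, the sum over $J\ne\emptyset$ is at most $Cm\epsilon_nP(m,x)^{16}$.
\end{proof}

\begin{thm}\label{tight}
Under {\rm(T2)}, for every compact $K\subset(0,1]\times\RR$, the variables $\sup_K\tilde z_n$ are tight and $\tilde z_n$ satisfies \eqref{equi}.
\end{thm}

\begin{proof}
Let $K=[\tau,1]\times[-A,A]$ and $0<\de<\tau/8$. Choose integers $j_0,j_1$ with $n^{1/50}\le2^{j_0}<2n^{1/50}$ and $\de n/2<2^{j_1}\le\de n$. For $\lfloor\tau n\rfloor\le m\le n$ and $j_0\le j\le j_1$ put
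\[
m_j=2^j(\lfloor m/2^j\rfloor-1),\qquad Y_j(m,\cdot)=\sqrt n\,\Pi^{m-m_j}\tilde Z(m_j,\cdot).
\]
Then $2^j\le m-m_j<2^{j+1}$ and $m_j-m_{j+1}\in\{2^j,2^{j+1}\}$.

\emph{Small scales.} Consider the box $i\le n$, $|x|\le(A+1)\sqrt n$. By Lemma \ref{onepoint}, the maximum of $|V|$ over the box tends to $0$ in probability. Let $\ell=2^{j_0}$, and call a site high if $|V|>\ell^{-2}$ there. A given site is high with probability at most $\ell^{24}n^{-3/2+o(1)}$. Count the pairs of high sites in the box that lie in distinct rows and differ by at most $2\ell$ in each coordinate. Their expected number is at most $\ell^{50}n^{-3/2+o(1)}\to0$. So, with probability tending to one, the sum of $|V|$ along any path of at most $2\ell$ steps in the box is at most $\max|V|+2/\ell$. Hence
\begin{equation}\label{small}
\sqrt n\,\tilde Z(m,x)/Y_{j_0}(m,x)\to1
\end{equation}
in probability, uniformly over the sites corresponding to $K$.

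\emph{Intermediate scales.} Let $a\in[\tau n/2,n]$ be a multiple of $2^j$, and let $l\in\{2^j,2^{j+1}\}$. Put
\[
E_{a,l}=\tilde Z(a,\cdot)-\Pi^l\tilde Z(a-l,\cdot),\qquad \Delta_j=\sqrt n\,\max_{a,l}\sup_{d\ge2^j}\|\Pi^dE_{a,l}\|_\infty .
\]
Then $|Y_j-Y_{j+1}|\le\Delta_j$. Split the path at time $a-l$. Lemma \ref{moment}, independence and \eqref{gauss} give
\[
\EE E_{a,l}(x)^{16}\le C\big((2^j/n)^2+2^j\epsilon_n\big)P(a,x)^{16}.
\]
By Jensen's inequality, $\|\Pi^dE_{a,l}\|_\infty^{16}\le Cd^{-1/2}\sum_xE_{a,l}(x)^{16}$. Also $\sum_xP(a,x)^{16}\le C_\tau n^{-15/2}$, and there are at most $2n/2^j$ pairs $(a,l)$. Therefore
\[
\EE\Delta_j^{16}\le C_\tau\big((2^j/n)^{1/2}+2^{-j/2}n^{3/2}\epsilon_n\big).
\]
By Lemma \ref{onepoint}, $2^{-j_0/2}n^{3/2}\epsilon_n\to0$. Summing two geometric series,
\begin{equation}\label{chain}
\sum_{j=j_0}^{j_1}\|\Delta_j\|_{16}\le C_\tau\de^{1/32}+o(1).
\end{equation}

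\emph{The largest scale.} Let $m\le m'\le m+2^{j_1}$. Up to an error at most $\Delta_{j_1}$, both $Y_{j_1}(m,x)$ and $Y_{j_1}(m',x')$ are values of the single function
\[
(i,z)\mapsto\sum_y\sqrt n\,p(i-m_{j_1},z-y)\,\tilde Z(m_{j_1},y),\qquad i-m_{j_1}\ge\de n/2 .
\]
The time $m_{j_1}$ takes at most $2/\de$ values, and for each of them $\sum_y\tilde Z(m_{j_1},y)$ has mean one. By the local limit theorem, for fixed $\de$ these functions are bounded in probability and satisfy \eqref{equi} in rescaled coordinates. Combine this with \eqref{chain} and \eqref{small}, and let $\de\to0$.
\end{proof}

Theorems \ref{fdd} and \ref{tight} and Proposition \ref{remove} prove sufficiency in Theorem \ref{main}(b).

\section{Necessity of the tail conditions}

We now assume only that $z_n\to u$ in finite dimensional distributions, for some sequence $\La_n$. Write $\bar Z(m,x)=e^{-m\La_n}Z(m,x)$. Let $\bar Z(v;w)$ be the same quantity for paths from the site $v$ to the site $w$. It has the law of $\bar Z(w-v)$, and is independent of the rows up to the time of $v$.

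By Proposition \ref{limit} and the Paley--Zygmund inequality, the probability that $u(t,x)>P(t,x)/2$ is bounded below. Pointwise convergence in law and dominated convergence in $(t,x)$ therefore give a constant $c_*>0$ with the following property. All but $o(n^{3/2})$ of the sites $v\in[n/5,n]\times[-4\sqrt n,4\sqrt n]$ satisfy
\begin{equation}\label{typical}
\QQ\big(\sqrt n\,\bar Z(v)>c_*\big)\ge c_* .
\end{equation}
The contribution to $z_n(1,0)$ of the paths through $v$ is
\[
\Theta(v)=\tfrac{\sqrt n}2\,\bar Z(v)\,\bar Z\big(v;(n,[0]_n)\big).
\]
Its two random factors are independent.

\begin{lemma}\label{plant}
Let $\Gamma_n$ be a finite set of sites with times in $[1,n-1]$. Let $v$ be uniform on $\Gamma_n$ and independent of the environment. If $\liminf_n\QQ(\Theta(v)\ge n^{-b})>0$ for some $b>0$, then
\[
|\Gamma_n|\,\QQ\big(\be_nX>(b+1)\log n\big)\to0 .
\]
\end{lemma}

\begin{proof}
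For $t>0$, the event $\{X>t\}$ is the union of $\{\psi_j\xi>t\}$ over at most two fixed indices $j$. So if the claim fails, then for some $j$ the event $A=\{\be_n\psi_j\xi>(b+1)\log n\}$ satisfies $|\Gamma_n|\QQ(A)\ge c$ along a subsequence.

Write $v=(i,x)$, and replace $\xi_{i,x+j}$ by an independent copy conditioned on $A$. The law of the new innovations has density $L/\EE L$ with respect to $\QQ$, where $L$ is binomial with parameters $|\Gamma_n|$ and $\QQ(A)$. This density has second moment at most $1+1/c$. By Cauchy--Schwarz, $z_n(1,0)$ is still tight in the new environment.

On the other hand, $\Theta(v)$ depends on row $i$ only through the factor $e^{\be_n\om(i,x)}$. The replacement multiplies it by at least $n^{b+1}e^{-\be_n\psi_j\xi_{i,x+j}}$, and the last exponential tends to $1$ in probability. So the new value of $z_n(1,0)$ exceeds $n/2$ with probability bounded away from zero. This is a contradiction.
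\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(a)]
\emph{Step 1: {\rm(T0)} holds.} Let $\Gamma_n$ be the set of sites in $[n/3,2n/3]\times[-\sqrt n,\sqrt n]$. By \eqref{typical}, Lemma \ref{plant} applies with $b=1$ and gives (T0). We may now use the results proved under (T0), with $R=\sqrt n$.

\emph{Step 2: the mass near the origin stays bounded.} Put $M_i=\sum_{|x|\le2\sqrt n}\bar Z(i,x)$. For $L>1$ let $\sigma=\inf\{i:M_i>L\}$. We claim that
\begin{equation}\label{mass}
\lim_{L\to\infty}\limsup_n\QQ(\sigma\le n/2)=0 .
\end{equation}
Let $w$ be the site corresponding to an independent uniform point of $[3/4,1]\times[-1,1]$. Then $\sqrt n\bar Z(w)$ converges in law. On $\{\sigma\le n/2\}$,
\[
\bar Z(w)\ge\sum_{|x|\le2\sqrt n}\bar Z(\sigma,x)\,\bar Z((\sigma,x);w).
\]
Condition on the first $\sigma$ rows. Each value of $w$ has probability $O(n^{-3/2})$. So by \eqref{typical}, for each site $(\sigma,x)$ in the sum, the event $\sqrt n\bar Z((\sigma,x);w)>c_*$ has conditional probability at least $c_*/2$. The fraction of $M_\sigma$ carried by those $x$ for which this event occurs is then at least $c_*/4$, with conditional probability at least $c_*/4$. Hence
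\[
\QQ\big(\sqrt n\bar Z(w)\ge c_*^2L/4\big)\ge\tfrac{c_*}4\,\QQ(\sigma\le n/2),
\]
which proves \eqref{mass}.

\emph{Step 3: $\vartheta_n=n(\La_n-\La_n^*)$ is bounded above.} Suppose that $\vartheta_n\to\infty$ along a subsequence. In this step replace $\om$ by $\om^{4R}$ in the definitions of $\bar Z$, $M_i$ and $\sigma$. By \eqref{good}, neither \eqref{mass} nor the convergence of $z_n$ is affected.

Let $h(x)=(1-x^2/n)_+^2$ and $N_i=\sum_xh(x)\bar Z(i,x)$. We have $\Pi h\le h+Cn^{-1}\one_{\{|x|\le2\sqrt n\}}$. Let $\mathcal F_i$ be generated by the first $i$ rows. Lemma \ref{row} with $s=1$ gives
\[
\EE[N_{i+1}\mid\mathcal F_i]\le e^{-\vartheta_n/2n}(N_i+CM_i/n).
\]
So $y_i=\EE[N_i;\sigma\ge i]$ satisfies $y_0=1$ and $y_{i+1}\le e^{-\vartheta_n/2n}(y_i+CL/n)$. It follows that
\[
y_{\lfloor n/2\rfloor}\le e^{-\vartheta_n/5}+CL/\vartheta_n\to0.
\]
By \eqref{mass}, $N_{\lfloor n/2\rfloor}\to0$ in probability. But $N_{\lfloor n/2\rfloor}\ge c\int_{-1/2}^{1/2}(z_n(\frac12,x)\wedge1)\D x$, and the expectation of this bounded integral has a positive limit. This is a contradiction.

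\emph{Step 4: {\rm(T1)} holds.} Consider a site with $n/3\le m\le n$ and $|x|\le\sqrt{n\log n}+1$. There $p(m,x)\ge cP(m,x)\ge cn^{-2}$. We have $\EE\tilde Z=p$, and $\EE\tilde Z^2\le Cp^2$ by \eqref{coarse}. So $\QQ(\tilde Z\ge p/2)\ge c$.

To pass from $\tilde Z$ to $Z$, fix a path $S$ and let $\QQ_S$ have density $\prod_{i\le m}(1+\eta_n(i,S_i))$ with respect to $\QQ$. The innovations remain independent under $\QQ_S$. With $a_{i,y}=\be_n\psi_{y-S_i}$, put
\[
D=\be_n\sum_{i\le m}(\om-\tilde\om)(i,S_i)=\sum_{i\le m}\sum_ya_{i,y}(\xi_{i,y}\one_B-b_n).
\]
On $B$, the density for the innovation $(i,y)$ is a constant of the form $1+O(|a_{i,y}|)$. So each summand has mean and variance $O(a_{i,y}^2\EE[\xi^2;B])$ under $\QQ_S$. By \eqref{tail} these add up to $O((\log n)^2/\sqrt n)$. Hence $\EE_{\QQ_S}|D|\to0$, uniformly in $S$. Since $(1-e^D)_+\le|D|$,
\[
\EE\big(\tilde Z(m,x)-e^{-m\La_n^*}Z(m,x)\big)_+=o(p(m,x)).
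\]
With Step 3, this gives $\QQ(\bar Z(m,x)\ge cn^{-2})\ge c$, uniformly over these sites.

Now let $\Gamma_n$ be the set of sites in $[n/3,2n/3]\times[-\sqrt{n\log n},\sqrt{n\log n}]$. Lemma \ref{plant} applies with $b=4$ and gives (T1).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(b)]
Assume also \eqref{equi}. By Proposition \ref{limit}, for small $t$ we have $u(t,0)>P(t,0)/2$ with probability above $0.95$. By \eqref{equi}, there are $c>0$ and a rectangle $K$ around $(t,0)$ such that $\liminf_n\QQ(\inf_Kz_n>c)>0.9$. Let $\Gamma_n$ be the set of sites corresponding to a smaller concentric rectangle, so that $|\Gamma_n|\ge cn^{3/2}$. We have
\[
e^{\be_n\om(i,x)-\La_n}=\frac{2\bar Z(i,x)}{\bar Z(i-1,x-1)+\bar Z(i-1,x+1)} .
\]
By \eqref{equi} again, $\QQ(\max_{\Gamma_n}|\be_n\om-\La_n|>\kappa)\le0.1$ for every $\kappa>0$ and all large $n$. If $\om'$ is built from an independent copy $\xi'$ of the innovations, then $\QQ(\max_{\Gamma_n}\be_n|\om-\om'|>2\kappa)\le0.2$.

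For independent symmetric random vectors, L\'evy's inequality \cite[Proposition 2.3]{LT} states that $\QQ(\sup_l\|Y_l\|>s)\le2\QQ(\|\sum_lY_l\|>s)$. Apply it in $\ell^\infty(\Gamma_n)$, with one vector for each innovation. For any $j$ with $\psi_j\ne0$ we obtain
\[
\QQ\Big(\max_{(i,x)\in\Gamma_n}\be_n|\psi_j|\,|\xi_{i,x+j}-\xi'_{i,x+j}|>2\kappa\Big)\le0.4 .
\]
By independence, $|\Gamma_n|\,\QQ(\be_n|\psi_j||\xi-\xi'|>2\kappa)\le1$. Since $\QQ(|\xi'|\le2)\ge3/4$ and $\kappa$ is arbitrary,
\[
\limsup_nn^{3/2}\,\QQ(\be_n|\xi|>\kappa)\le C\qquad\text{for all }\kappa>0,
\]
with $C$ independent of $\kappa$. Use this along the sequence $Ln$, for an integer $L\ge2$, with $\kappa=1/L$. As $\be_{Ln}\ge\be_n/L$ for large $n$, we get
\[
\limsup_nn^{3/2}\,\QQ(\be_n|\xi|>1)\le CL^{-3/2}.
\]
Letting $L\to\infty$ gives (T2).
\end{proof}

\end{document}
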